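\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setenumerate{label=(\roman*)}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{excont}{Example 1 (continued)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\rD}{\mathbf{D}}
\newcommand{\ry}{\mathbf{y}}
\newcommand{\rx}{\mathbf{x}}
\newcommand{\rz}{\mathbf{z}}
\newcommand{\rt}{\boldsymbol{\theta}}

\begin{document}
\title{Identification and Estimation of Unobserved Choice Sets with Unrestricted Preference Heterogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}
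\maketitle

\begin{abstract}
We show that three choices per person identify the distribution of unobserved choice sets and the choice probabilities given each set. All choice sets may occur. Persistent tastes may have any dimension and may depend on the choice set in any way. The data must satisfy a spanning condition, which is a property of the observed distribution and is not imposed on competing models. It holds in mixed logit and probit models in which prices have a bounded coefficient and vary over an open set, however small. The analyst does not need to know that functional form. Two choices are not enough: if some people choose every alternative with probability bounded away from zero, two choices can never refute full consideration. We extend the result to state dependence, time effects, and choice sets that change over time. We also give confidence intervals that are valid in finite samples and require no selection of choice sets.
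\end{abstract}

\section{Introduction}

This paper asks what a short panel reveals about the choice sets of decision makers (DMs) when the researcher observes neither their choice sets nor their persistent tastes. We show that three choices per DM can separate the two without a parametric model of either and without a limit on the number of choice sets or taste types. The result applies to data generated by the standard models of demand.

A DM who never buys a product may be unaware of it, or may know it and dislike it. Telling these cases apart has been the central difficulty with latent choice sets since Manski (1977). Aguiar and Kashaev (2021) obtain nonparametric identification from panel data under two restrictions. First, choices are independent over time (or Markov) given the choice set and the covariates, so that the choice set is the only persistent unobservable. Second, a rank condition holds. They verify it when the family of choice sets is sparse, or when the panel has $2Y+1$ periods, where $Y$ is the number of alternatives. They suggest that the trade-off between sparsity and panel length cannot be avoided. The first restriction looks even harder to remove. With unrestricted tastes, a finite number of repetitions of one choice problem cannot in general distinguish zero choice probabilities from small ones (see Link, 2003, for the same problem in ecology).

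We remove both restrictions by using variation in the choice environment, for example in prices. Fix a product. Give each purchase of it a score, positive or negative, that depends on the prices at the time, and give every other purchase the score zero. A DM who does not consider the product has expected score zero, whatever her tastes. Suppose the scores can be chosen so that every DM who does consider it has expected score close to one. Then the average score is close to the share of DMs who consider the product. The difficulty is that the researcher, who does not know the model, cannot compute any DM's expected score. We show that two periods suffice to find the best scores, and that a third period reveals whether they work. The check is the vanishing of a weighted mean square. If it succeeds, the scores work in \emph{every} model that fits the data.

Theorem~\ref{thm:main} makes this precise. Under a spanning condition, a panel of $T\geq3$ periods with unobserved choice sets determines the distribution of a panel of $T-1$ periods with observed choice sets. Proposition~\ref{prop:suff} verifies the condition for a class of random utility models that contains mixed logit and probit, using only local variation in prices. Proposition~\ref{prop:nec} shows that the condition is also necessary in binary choice with discrete covariates when all choice sets occur. Theorem~\ref{thm:two} shows that the third period cannot be dropped. We then allow for state dependence, so that choice sets are separated from both of the sources of persistence studied by Heckman (1981). We also allow for time effects and for choice sets that evolve.

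The same argument gives an estimator that solves a quadratic program. Aguiar and Kashaev (2021) leave open the construction of confidence sets when the family of choice sets is unknown. For stationary panels, Theorem~\ref{thm:inference} gives intervals that are valid at every sample size, even if the spanning condition fails.

Our closest predecessor is Aguiar and Kashaev (2021). The two models are not nested. They let choice probabilities change freely over time and need no variation in covariates, whereas we restrict time effects and rely on covariates when choice sets are not sparse. Chib and Shimizu (2023) combine latent choice sets with random effects in a logit model. Their consistency theorem for the parameters requires a long panel and no random effects. They leave the general case open and expect it to need a stronger condition on $T$. Our results identify the distribution of choice sets in their model from three periods, with any distribution of random effects, provided that the regressors with fixed coefficients vary enough. Crawford, Griffith and Iaria (2021) survey methods that estimate parametric preferences when choice sets are unobserved. Dardanoni et al.\ (2020) use repeated choices within a parametric model of attention. In cross sections, Abaluck and Adams-Prassl (2021), Barseghyan, Molinari and Thirkettle (2021), and Agarwal and Somaini (2022) obtain point identification from structure on utility and consideration or from excluded shifters, and Barseghyan et al.\ (2021) obtain bounds. Bhattacharya and Martin (2026) show that cross-sectional demand alone cannot distinguish stable limited consideration from full consideration. They recover consideration probabilities when arbitrarily large subsidies are observed and eventually attract every DM who considers the product.

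Several of our tools are old. Hu (2008), Kasahara and Shimotsu (2009), and Allman, Matias and Rhodes (2009) identify finite mixtures from three measurements, and Kasahara and Shimotsu use covariates to increase the number of types. Those results restrict the number of types or the rank in every candidate model. Panels identify moments of individual choice probabilities (see de Paula and Tamer, 2026). Our least-squares bound is a version of the classical moment bound on the mass at a point (Karlin and Studden, 1966), relatives of which are used in capture--recapture studies (Mao, 2008). Locating a support through a nonnegative polynomial with zero mean is standard in the truncated moment problem (Curto and Fialkow, 1996). Our scores resemble the functions used by Bonhomme (2012) and the bridge functions of Miao, Geng and Tchetgen Tchetgen (2018). Fox et al.\ (2012) exploit the analyticity of the logit. What is new, to our knowledge, is that standard demand models with local price variation generate data for which these bounds are exact, and that three periods prove this exactness against all competing models.

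The model is in Section~\ref{sec:model} and the identification results are in Section~\ref{sec:id}. Section~\ref{sec:est} treats estimation and inference, and Section~\ref{sec:concl} concludes. The Appendix contains the proofs.

\section{Model}\label{sec:model}

\subsection{Choice Sets and Preferences}

The alternatives are $\Y=\{1,\dots,Y\}$, with $Y\geq2$. In period $t=1,\dots,T$ a DM faces covariates $\rx_t$ in a Borel set $X\subseteq\R^{d_x}$ and chooses $\ry_t\in\Y$. We call $\rz_t=(\ry_t,\rx_t)\in Z=\Y\times X$ a \emph{record}. The researcher knows the distribution of $(\rz_1,\dots,\rz_T)$. The whole analysis may be conditioned on time-invariant characteristics.

Each DM has an unobserved type $\rt$ with distribution $\mu$ on an arbitrary measurable space $\Theta$. The type determines her nonempty choice set $\rD=D(\rt)\subseteq\Y$ and everything persistent about her preferences.

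\begin{assumption}[Conditionally Independent Records]\label{ass:iid}
Given $\rt=\theta$, the records $\rz_1,\dots,\rz_T$ are independent with a common distribution $F_\theta$.
\end{assumption}

\begin{assumption}[Full Support]\label{ass:supp}
For all $\theta$ and $y$, $F_\theta(\{y\}\times X)>0$ if and only if $y\in D(\theta)$.
\end{assumption}

Assumption~\ref{ass:iid} lets choices be correlated over time through tastes as well as through the choice set. It also lets covariates depend on the type. Assumption~\ref{ass:supp} gives the choice set its empirical meaning. Without it, our results concern the set of alternatives that a DM chooses with positive probability.

Covariates are \emph{exogenous} if $F_\theta(\{y\}\times dx)=f(y\mid x,\theta)\nu(dx)$ for a distribution $\nu$ that does not depend on $\theta$. Exogenous covariates may also be serially correlated. Suppose that $(\rx_1,\dots,\rx_T)$ is independent of $\rt$, that its distribution dominates a product measure $\nu^T$, and that choices are independent given the type and the covariates, with probabilities $f(\cdot\mid\rx_t,\rt)$. Combining the observed conditional choice probabilities with $\nu^T$ gives an identified distribution of records that satisfies Assumption~\ref{ass:iid}. Our identification results apply to it, with Assumption~\ref{ass:supp} read relative to $\nu$.

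\begin{example}\label{ex:rum}
Let $\rx_t=(\mathbf r_t,\mathbf p_t)$ be exogenous. The DM chooses the alternative in $\rD$ with the largest utility
\[
\mathbf u_{y,t}=v_y(\mathbf r_t,\rt,\boldsymbol\omega_t)+\beta(\rt)\,\delta_y(\rx_t)+\sigma(\rt)\,\boldsymbol\eta_{y,t}.
\]
The functions $v_y$ and $\delta_y$ are real-valued and measurable, and $\beta,\sigma>0$. The shocks $\boldsymbol\eta_{y,t}$ are i.i.d.\ standard Gumbel or standard normal. The shocks $\boldsymbol\omega_t$ are i.i.d.\ and otherwise arbitrary. The type, the covariates and the two families of shocks are mutually independent. Assumptions~\ref{ass:iid} and~\ref{ass:supp} hold.

For instance, $\delta_y$ may be minus the price of $y$, and $v_y$ may collect brand tastes and other regressors with random coefficients. This covers mixed logit (McFadden and Train, 2000). It also covers probit with any nonsingular covariance matrix, since such an error is a small i.i.d.\ normal vector plus an independent remainder.
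\end{example}

A \emph{model} is any $(\Theta,\mu,D(\cdot),F_\theta)$ that satisfies Assumptions~\ref{ass:iid} and~\ref{ass:supp}. Two models are \emph{equivalent} if they generate the same distribution of records. An object is \emph{identified} if it takes the same value in all models equivalent to the true one. The objects of interest are
\[
m(A)=\Prb(\rD=A),\qquad F(y\mid A,x)=\Prb(\ry_t=y\mid \rD=A,\rx_t=x).
\]

\section{Identification}\label{sec:id}

We first state the main result. We then examine its condition and the number of periods that it uses, and finally relax Assumption~\ref{ass:iid}.

\subsection{Identification of $m$ and $F$}

For nonempty $B\subseteq\Y$, let
\[
b_B(\theta)=\one\{D(\theta)\cap B\neq\emptyset\},\qquad \pi_B(\theta)=F_\theta(B\times X).
\]
By Assumption~\ref{ass:supp}, $b_B=\one\{\pi_B>0\}$. A \emph{score} is a bounded measurable function $g$ on $Z$. Its expected value for type $\theta$ is $\bar g(\theta)=\int g\,dF_\theta$. A \emph{$B$-score} is a score with $g(y,x)=0$ for $y\notin B$. Let $\Gamma_B=\{\bar g: g\text{ is a $B$-score}\}$. We write $\|\cdot\|$ and $\cl$ for the norm and the closure in $L^2(\mu)$. We say that $B$ is \emph{spanned} if $b_B\in\cl\Gamma_B$.

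\begin{assumption}[Spanning]\label{ass:span}
In the true model, every nonempty $B\subseteq\Y$ is spanned.
\end{assumption}

This is not a completeness condition. It asks that one function of the type be approximable for each $B$, so the type may have far more dimensions than the record.

Define two observable functions of a $B$-score:
\begin{align}
Q_B(g)&=\E\big[(1-g(\rz_1))(1-g(\rz_2))\big],\label{eq:Q}\\
R_B(g)&=\E\big[(1-g(\rz_1))(1-g(\rz_2))\one\{\ry_3\in B\}\big].\label{eq:R}
\end{align}

\begin{thm}\label{thm:main}
Let $T\geq3$ and let Assumptions~\ref{ass:iid} and~\ref{ass:supp} hold. Fix a nonempty $B\subseteq\Y$, and let $g_j$ be any sequence of $B$-scores with $Q_B(g_j)\to\inf_gQ_B(g)$, where the infimum is over $B$-scores.
\begin{enumerate}
\item $B$ is spanned if and only if $R_B(g_j)\to0$. Hence, if $B$ is spanned in one model, it is spanned in all equivalent models.
\item If $B$ is spanned, then $\Prb(\rD\cap B=\emptyset)=\inf_gQ_B(g)$, and for every bounded measurable $k$ on $Z^{T-1}$,
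\[
\E\big[b_B(\rt)\,k(\rz_1,\dots,\rz_{T-1})\big]=\lim_{j\to\infty}\E\big[k(\rz_1,\dots,\rz_{T-1})\,g_j(\rz_T)\big].
\]
\item Under Assumption~\ref{ass:span}, the joint distribution of $(\rD,\rz_1,\dots,\rz_{T-1})$ is constructively identified. In particular, so are $m$ and $F$.
\end{enumerate}
\end{thm}

The competing models in Theorem~\ref{thm:main} may have any number of types. They need not satisfy a rank condition, a smoothness condition, or any restriction on utility. By part (iii), failing to observe choice sets costs at most one period. Any feature of preferences that can be learned from $T-1$ periods with observed choice sets can be learned from $T$ periods without them.

To see why the result holds, note that $Q_B(g)=\int(1-\bar g)^2d\mu$. A DM who considers nothing in $B$ has $\bar g=0$ and contributes exactly one to this integral. Thus $Q_B(g)$ is always an upper bound on $\Prb(\rD\cap B=\emptyset)$. The gap comes only from DMs who consider something in $B$. These are exactly the DMs who may choose from $B$ in the third period, so any gap that survives the minimization shows up in $R_B$.

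\subsection{Spanning and Choice Sets}

The next result gives two sufficient conditions for Assumption~\ref{ass:span}. Neither restricts which choice sets occur.

\begin{prop}\label{prop:suff}
Assumption~\ref{ass:span} holds in each of the following cases.
\begin{enumerate}
\item (Local Price Variation) The true model is that of Example~\ref{ex:rum}, and $\beta/\sigma$ is bounded. For $r$ in a set of positive probability, the support of $(\delta_y(\rx_t)-\delta_Y(\rx_t))_{y<Y}$ given $\mathbf r_t=r$ has nonempty interior in $\R^{Y-1}$.
\item (Finitely Many Types) $\Theta$ is finite and, for each $y$, the measures $F_\theta(\{y\}\times\cdot)$ indexed by the types with $y\in D(\theta)$ are linearly independent.
\end{enumerate}
\end{prop}

\begin{excont}
Suppose that the data come from a mixed logit model with a bounded positive price sensitivity and with prices that vary over a small open set. Let the joint distribution of brand tastes, price sensitivity and the $2^Y-1$ choice sets be arbitrary. Then three periods identify $m$ and $F$. The logit form is a fact about the data here, and the researcher does not assume it. Every model that fits the data has the same $m$ and $F$, whether or not it is a logit model. The researcher also need not know the index $\delta$, which may contain demand shocks as long as $\rx_t$ labels the environment in which they occur.
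\end{excont}

A continuum of types can be handled with a discrete covariate as well.

\begin{example}[Promotion]\label{ex:promo}
Let $\rx_t\in\{0,1\}$ be exogenous and take both values. When $\rx_t=1$, a DM who considers product $1$ buys it on impulse with probability $\lambda>0$, and otherwise behaves as she does when $\rx_t=0$. Then
\[
b_{\{1\}}(\theta)=\lambda^{-1}\big[f(1\mid 1,\theta)-(1-\lambda)f(1\mid0,\theta)\big].
\]
So $b_{\{1\}}\in\Gamma_{\{1\}}$ for every distribution of tastes.
\end{example}

Parts (i) and (ii) of Theorem~\ref{thm:main} apply to one set $B$ at a time. This strengthens the sparse cases of Aguiar and Kashaev (2021) when choice probabilities are stationary. No covariates are needed.

\begin{cor}\label{cor:sparse}
Let $T=3$. Suppose that in the true model the type is the choice set. Suppose also that the sets with positive probability are nested, or that each of them contains an alternative that belongs to no other. Then every equivalent model has the same $m$, and satisfies $F_\theta=F_{D(\theta)}$ almost surely, where $F_A$ is the true distribution of records given $\rD=A$.
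\end{cor}

In these cases the absence of persistent taste heterogeneity is a conclusion that can be drawn from the data. The next result shows that the spanning condition cannot be weakened in general.

\begin{prop}\label{prop:nec}
Let $Y=2$ and $T=3$. Let $X$ be finite and the covariates be exogenous with full support. Suppose that all three choice sets have positive probability and that $0<f(1\mid x,\theta)<1$ for all $x$ when $D(\theta)=\{1,2\}$. Then $m$ is identified if and only if Assumption~\ref{ass:span} holds. If $\{y\}$ is not spanned, there is an equivalent model in which every DM considers $y$.
\end{prop}

\subsection{Necessity of Three Periods}

The formula $\Prb(\rD\cap B=\emptyset)=\inf_gQ_B(g)$ involves only two periods. So two periods identify $m$ if spanning is imposed on all competing models. Without that restriction they do not, and the failure is not confined to special cases.

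\begin{thm}\label{thm:two}
Let $T=2$ and let covariates be exogenous. Suppose that for some $\varepsilon>0$, a set of types of positive probability has $f(y\mid x,\theta)\geq\varepsilon$ for all $y$ and $x$. Then there is an equivalent model with exogenous covariates in which $\rD=\Y$ almost surely.
\end{thm}

The hypothesis holds in any mixed logit model with bounded covariates and $m(\Y)>0$. If such a model satisfies Proposition~\ref{prop:suff}(i) and $m(\Y)<1$, then three periods are necessary and sufficient to identify $m$, whatever the number of alternatives.

\subsection{Relaxing Conditional Independence and Stability}

We relax Assumption~\ref{ass:iid} in three directions. In each case, identification is relative to the enlarged class of models described.

\paragraph{State dependence.} The researcher observes an initial choice $\ry_0\in\rD$, which may depend on $\rt$ in any way. Given $\rt=\theta$ and the past, $\rz_t$ has distribution $F_\theta(\cdot\mid\ry_{t-1})$. For each $o\in D(\theta)$, the distribution $F_\theta(\cdot\mid o)$ satisfies Assumption~\ref{ass:supp}. The form and strength of state dependence may differ freely across DMs.

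\begin{prop}\label{prop:state}
Suppose that in the true model, for each $o\in\Y$, the kernel $F_\theta(\cdot\mid o)$ satisfies Assumption~\ref{ass:span} in the population of DMs with $o\in\rD$. Then the distribution of $(\ry_0,\rz_1,\dots,\rz_5)$ identifies that of $(\rD,\ry_0,\rz_1,\rz_2,\rz_3)$.
\end{prop}

The hypothesis holds under Proposition~\ref{prop:suff}(i) when $v_y$ also depends, in any way, on the previous choice. Six observed choices therefore separate limited consideration from tastes and inertia together.

\paragraph{Time effects.} Given $\rt=\theta$, the records are independent with distributions $F_{t,\theta}$, each of which satisfies Assumption~\ref{ass:supp}. Define $\Gamma_{t,B}$ from $F_{t,\theta}$ as before, as a subspace of $L^2(\mu)$, and let $\Gamma_t=\Gamma_{t,\Y}$. We consider the models with $\Gamma_1,\Gamma_2\subseteq\cl\Gamma_3$. In words, the third period reflects all the heterogeneity that the first two do. All stationary models belong to this class.

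\begin{prop}\label{prop:time}
Suppose that in the true model $b_B\in\cl(\Gamma_{1,B}\cap\Gamma_2)$ for every nonempty $B$. Then three periods identify the distribution of $(\rD,\rz_t)$ for $t=1,2,3$.
\end{prop}

If Proposition~\ref{prop:suff}(ii) holds in each period, then each $\Gamma_t$ is all of $L^2(\mu)$. In that case both requirements are met, with no other link between the periods.

\paragraph{Choice sets that change.} Let the type follow a stationary reversible Markov chain $\rt_t$ with invariant distribution $\mu$, and let $\rD_t=D(\rt_t)$. Given the path of types, the records are independent with distributions $F_{\rt_t}$ that satisfy Assumption~\ref{ass:supp}. Let $(\Lambda u)(\theta)=\E[u(\rt_{t+1})\mid\rt_t=\theta]$. We consider the models in which $\Lambda$ has a bounded inverse on $L^2(\mu)$. This holds, for example, if every type persists with probability at least $\lambda>1/2$. Some persistence is needed, since otherwise one could set $\rt_t=(\rt,\rz_t)$ and $\rD_t=\{\ry_t\}$ in any static model.

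\begin{prop}\label{prop:change}
Suppose that the true model satisfies Assumption~\ref{ass:span} and that $\Lambda^{-1}b_B\in\cl\Gamma_{\Y}$ for every nonempty $B$. Then five periods identify the distribution of $(\rD_1,\dots,\rD_5)$ and that of $(\rD_t,\rz_t)$. The second condition follows from the first if the distribution of $\rD_{t+1}$ given $\rt_t$ depends only on $\rD_t$.
\end{prop}

For example, take the model of Proposition~\ref{prop:suff}(i) with arbitrary fixed tastes and an outside option that is always available. Let the other products enter and leave the choice set according to stationary two-state chains with nonzero autocorrelation, independent of each other and of tastes. Then the entry and exit rates are identified.

\section{Estimation}\label{sec:est}

We return to Assumptions~\ref{ass:iid} and~\ref{ass:supp} with $T=3$, and suppose that $n$ DMs are sampled independently. Let $\G$ be a separable reproducing kernel Hilbert space of scores, with norm $|\cdot|_\G$ and kernel at most one on the diagonal. Suppose that $\G$ contains the functions $\one_B(y,x)=\one\{y\in B\}$. One such kernel is $\one\{y=y'\}(1+e^{-|x-x'|^2})/2$. Let $\G_B$ be the set of $B$-scores in $\G$.

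For $k\in\G$ with $0\leq k\leq1$, the target is
\[
\tau_B(k)=\E\big[\one\{\rD\cap B=\emptyset\}\,k(\rz_1)\big].
\]
By inclusion and exclusion, $\E[\one\{\rD=A\}k(\rz_1)]$ is a signed sum of these targets (see \eqref{eq:mobius} below). Taking $k=1$ gives $m$, and other $k$ give averages of $F$. The probability that product $y$ is considered is $1-\tau_{\{y\}}(1)$.

The lower confidence limit uses a version of the bound that Aguiar and Kashaev (2021) impose for estimation.

\begin{assumption}[Minimal Choice Probability]\label{ass:floor}
For a known $\varepsilon>0$, $\pi_{\{y\}}(\theta)\geq\varepsilon$ whenever $y\in D(\theta)$.
\end{assumption}

Fix $\alpha\in(0,1)$ and let $\rho_n=\big(1+\sqrt{2\log(1/\alpha)}\big)/\sqrt n$. Write $k_B=k-\one_B/\varepsilon$, and define
\begin{align*}
\hat M(g,h)&=\frac1n\sum_{i=1}^n\big(1-g(\rz_1^{(i)})\big)\big(1-g(\rz_2^{(i)})\big)h(\rz_3^{(i)}),\\
\hat U_B(k)&=\inf_{g\in\G_B}\big\{\hat M(g,k)+\rho_n|k|_\G\,|1-g|_\G^2\big\},\\
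\hat L_B(k)&=\sup_{g\in\G_B}\big\{\hat M(g,k_B)-\rho_n|k_B|_\G\,|1-g|_\G^2\big\}.
\end{align*}
Their accuracy is governed by
\[
a_n(B)=\inf_{g\in\G_B}\big\{\|\bar g-b_B\|^2+\rho_n|1-g|_\G^2\big\}.
\]

\begin{thm}\label{thm:inference}
Let Assumptions~\ref{ass:iid} and~\ref{ass:supp} hold. For every $n$, with probability at least $1-\alpha$, the following hold simultaneously for all nonempty $B$ and all $k\in\G$ with $0\leq k\leq1$.
\begin{enumerate}
\item $0\leq\hat U_B(k)-\tau_B(k)\leq(1+2|k|_\G)\,a_n(B)$.
\item Under Assumption~\ref{ass:floor}, $0\leq\tau_B(k)-\hat L_B(k)\leq(\varepsilon^{-1}+2|k_B|_\G)\,a_n(B)$.
\end{enumerate}
\end{thm}

Coverage does not require spanning. Suppose that $B$ is spanned and that $\G_B$ is dense among the $B$-scores in mean square under the distribution of $\rz_1$. By Jensen's inequality, the expected scores of the elements of $\G_B$ are then dense in $\Gamma_B$. Hence $a_n(B)\to0$, and the interval shrinks to the true value. Letting $\alpha\to0$ slowly makes $\hat U_B(k)$ a consistent estimator, even without Assumption~\ref{ass:floor}.

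If $b_B=\bar g$ for some $g\in\G_B$ with $|g|_\G\leq C$, as in Example~\ref{ex:promo}, the interval has length $O(n^{-1/2})$. This rate is uniform over such models and needs no lower bound on the probability of any choice set. When $b_B$ can only be approximated, the rate may be much slower.

Both programs are quadratic in $g$. On the event in Theorem~\ref{thm:inference}, the first is convex and the second is concave. By the usual representer argument each has a finite-dimensional form. No search over families of choice sets is involved.

\section{Conclusion}\label{sec:concl}

Three choices can separate unobserved choice sets from unrestricted persistent tastes, and two in general cannot. The separation requires neither sparsity nor knowledge of a functional form. It requires that the data satisfy a spanning condition, which standard demand models deliver with local price variation.

Some questions remain open. We have proved that spanning is necessary only in binary choice. We have not determined the best possible rate of estimation when spanning holds only approximately. We have also not studied the estimator in simulations or in data.

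\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt\parsep=2pt}
\item Abaluck, J. and A. Adams-Prassl (2021). What do consumers consider before they choose? Identification from asymmetric demand responses. \emph{Quarterly Journal of Economics} 136, 1611--1663.
\item Agarwal, N. and P. Somaini (2022). Demand analysis under latent choice constraints. NBER Working Paper 29993.
\item Aguiar, V. H. \textcircled{r} N. Kashaev (2021). Identification and estimation of discrete choice models with unobserved choice sets. arXiv:1907.04853, version of May 2021.
\item Allman, E., C. Matias and J. Rhodes (2009). Identifiability of parameters in latent structure models with many observed variables. \emph{Annals of Statistics} 37, 3099--3132.
\item Barseghyan, L., M. Coughlin, F. Molinari and J. Teitelbaum (2021). Heterogeneous choice sets and preferences. \emph{Econometrica} 89, 2015--2048.
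\item Barseghyan, L., F. Molinari and M. Thirkettle (2021). Discrete choice under risk with limited consideration. \emph{American Economic Review} 111, 1972--2006.
\item Bhattacharya, D. and R. Martin (2026). Unobserved consideration and consumer welfare. arXiv:2611.07774.
\item Bonhomme, S. (2012). Functional differencing. \emph{Econometrica} 80, 1337--1385.
\item Chib, S. and K. Shimizu (2023). Scalable estimation of multinomial response models with random consideration sets. arXiv:2308.12470, revised version.
\item Crawford, G., R. Griffith and A. Iaria (2021). A survey of preference estimation with unobserved choice set heterogeneity. \emph{Journal of Econometrics} 222, 4--43.
\item Curto, R. and L. Fialkow (1996). Solution of the truncated complex moment problem for flat data. \emph{Memoirs of the American Mathematical Society} 119(568).
\item Dardanoni, V., P. Manzini, M. Mariotti and C. Tyson (2020). Inferring cognitive heterogeneity from aggregate choices. \emph{Econometrica} 88, 1269--1296.
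\item de Paula, \'A. and E. Tamer (2026). Stochastic potential choices and outcomes. arXiv:2607.21413.
\item Fox, J., K. Kim, S. Ryan and P. Bajari (2012). The random coefficients logit model is identified. \emph{Journal of Econometrics} 166, 204--212.
\item Heckman, J. (1981). Heterogeneity and state dependence. In S. Rosen (ed.), \emph{Studies in Labor Markets}. University of Chicago Press.
\item Hu, Y. (2008). Identification and estimation of nonlinear models with misclassification error using instrumental variables: A general solution. \emph{Journal of Econometrics} 144, 27--61.
\item Karlin, S. and W. Studden (1966). \emph{Tchebycheff Systems}. Interscience.
\item Kasahara, H. and K. Shimotsu (2009). Nonparametric identification of finite mixture models of dynamic discrete choices. \emph{Econometrica} 77, 135--175.
\item Link, W. (2003). Nonidentifiability of population size from capture-recapture data with heterogeneous detection probabilities. \emph{Biometrics} 59, 1123--1130.
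\item Manski, C. (1977). The structure of random utility models. \emph{Theory and Decision} 8, 229--254.
\item Mao, C. X. (2008). On the nonidentifiability of population sizes. \emph{Biometrics} 64, 977--981.
\item McDiarmid, C. (1989). On the method of bounded differences. In \emph{Surveys in Combinatorics}, 148--188. Cambridge University Press.
\item McFadden, D. and K. Train (2000). Mixed MNL models for discrete response. \emph{Journal of Applied Econometrics} 15, 447--470.
\item Miao, W., Z. Geng and E. Tchetgen Tchetgen (2018). Identifying causal effects with proxy variables of an unmeasured confounder. \emph{Biometrika} 105, 987--993.
\end{list}}

\appendix
\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

We isolate a lemma that is used again below.

\begin{lem}\label{lem:proj}
Let $\pi\geq0$ be a bounded measurable function on a probability space $(\Theta,\mu)$, and let $b=\one\{\pi>0\}$. Let $\Gamma\subseteq L^2(\mu)$ be a linear space of functions that vanish almost surely on $\{\pi=0\}$. Suppose that $\gamma_j\in\Gamma$ and $\|1-\gamma_j\|\to\inf_{\gamma\in\Gamma}\|1-\gamma\|$. Then $b\in\cl\Gamma$ if and only if $\int(1-\gamma_j)^2\pi\,d\mu\to0$. In that case $\gamma_j\to b$ in $L^2(\mu)$.
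\end{lem}

\begin{proof}
For $\gamma\in\Gamma$ we have $\|1-\gamma\|^2=\mu(b=0)+\|b-\gamma\|^2$. So $\gamma_j$ is also a minimizing sequence for $\|b-\gamma\|$, and it converges to the orthogonal projection $\gamma^*$ of $b$ on $\cl\Gamma$. The limit vanishes almost surely on $\{\pi=0\}$. Since $\pi$ is bounded,
\[
\int(1-\gamma_j)^2\pi\,d\mu\to\int(1-\gamma^*)^2\pi\,d\mu.
\]
This limit is zero if and only if $\gamma^*=1$ almost surely on $\{\pi>0\}$. That is equivalent to $\gamma^*=b$, and hence to $b\in\cl\Gamma$.
\end{proof}

\noindent\emph{Step 1.} Take any model that generates the data. The elements of $\Gamma_B$ vanish on $\{\pi_B=0\}$. Conditioning on the type in \eqref{eq:Q} and \eqref{eq:R} gives
\[
Q_B(g)=\|1-\bar g\|^2,\qquad R_B(g)=\int(1-\bar g)^2\pi_B\,d\mu.
\]
Lemma~\ref{lem:proj} with $\Gamma=\Gamma_B$ and $\pi=\pi_B$ shows that $B$ is spanned if and only if $R_B(g_j)\to0$. The functions $Q_B$ and $R_B$ are determined by the data, so the same sequence $g_j$ serves in all equivalent models. This proves (i).

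\medskip\noindent\emph{Step 2.} If $B$ is spanned, then by Step 1 and Lemma~\ref{lem:proj}, $\bar g_j\to b_B$ in every equivalent model. Hence $\inf_gQ_B(g)=\|1-b_B\|^2=\Prb(\rD\cap B=\emptyset)$. Let $\bar k(\theta)=\E[k(\rz_1,\dots,\rz_{T-1})\mid\rt=\theta]$. Then
\[
\E[k(\rz_1,\dots,\rz_{T-1})g_j(\rz_T)]=\int\bar k\,\bar g_j\,d\mu\to\int\bar k\,b_B\,d\mu.
\]
This proves (ii).

\medskip\noindent\emph{Step 3.} Set $b_\emptyset=0$. Since $\one\{D\subseteq C\}=1-b_{\Y\setminus C}$, inclusion and exclusion give
\begin{equation}\label{eq:mobius}
\one\{D(\theta)=A\}=\sum_{C\subseteq A}(-1)^{|A\setminus C|}\big(1-b_{\Y\setminus C}(\theta)\big).
\end{equation}
With (ii), this expresses $\E[\one\{\rD=A\}k(\rz_1,\dots,\rz_{T-1})]$ in terms of the data, by a formula that holds in every equivalent model. This proves (iii). \qed

\subsection{Proof of Proposition~\ref{prop:suff}}

\emph{(i).} Let $\kappa(\theta)=\beta(\theta)/\sigma(\theta)\in(0,c]$, and let $\varphi$ be the density of $\boldsymbol\eta_{y,t}$. For $s\in\R^Y$, let $w_y(s,r,\theta)$ be the probability, over $\boldsymbol\omega_t$, that $y$ is the unique maximizer of $v_l(r,\theta,\boldsymbol\omega_t)/\sigma(\theta)+s_l$ over $l\in D(\theta)$. Ties in utility have probability zero. So $f(y\mid x,\theta)=\Phi_y(\delta(x),r,\theta)$, where
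\[
\Phi_y(d,r,\theta)=\int_{\R^Y}w_y(s,r,\theta)\prod_{l=1}^Y\varphi\big(s_l-\kappa(\theta)d_l\big)\,ds.
\]

\medskip\noindent\emph{Step 1.} The function $\varphi$ is entire. For real $|a|\leq1$, the integral $\int_\R|\varphi(s+ia)|\,ds$ equals $1/\cos a$ in the Gumbel case and $e^{a^2/2}$ in the normal case. Both are at most $2$. Let
\[
\Omega=\{d\in\mathbb C^Y:|\operatorname{Im}d_l|<1/c\text{ for all }l\}.
\]
The integrals defining $\Phi_y$, truncated to $[-N,N]^Y$, are holomorphic in $d$. On $\Omega$ they are bounded by $2^Y$ and converge pointwise as $N\to\infty$. By Montel's theorem, $\Phi_y(\cdot,r,\theta)$ is holomorphic on $\Omega$ and bounded by $2^Y$.

\medskip\noindent\emph{Step 2.} Let $h\in L^2(\mu)$ be orthogonal to $\Gamma_B$, and define
\[
\Psi_y(d,r)=\int h(\theta)\Phi_y(d,r,\theta)\,\mu(d\theta).
\]
By Step 1, Cauchy's formula and Fubini's theorem, $\Psi_y(\cdot,r)$ is holomorphic on $\Omega$. For every $B$-score $g$,
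\[
0=\int h\bar g\,d\mu=\sum_{y\in B}\int g(y,x)\,\Psi_y(\delta(x),r)\,\nu(dx),\qquad x=(r,p).
\]
Hence $\Psi_y(\delta(x),r)=0$ for all $y\in B$ and $\nu$-almost all $x$.

Choose $r$ such that this holds for almost all $p$ given $r$, and such that the conditional support in the statement has nonempty interior. For real $d$, the function $\Psi_y(d,r)$ is continuous and depends only on the differences $d_l-d_Y$. It therefore vanishes on a nonempty open subset of $\R^Y$. Being real analytic, it vanishes on all of $\R^Y$, for each $y\in B$.

\medskip\noindent\emph{Step 3.} Let $d_l=N\one\{l\in B\}$ and $N\to\infty$. Since $\beta>0$, the probability $\sum_{y\in B}\Phi_y(d,r,\theta)$ tends to one if $D(\theta)$ meets $B$. It is zero otherwise. By Step 2 and dominated convergence, $\int h\,b_B\,d\mu=0$. Thus $b_B$ is orthogonal to every $h$ that is orthogonal to $\Gamma_B$, which means that $b_B\in\cl\Gamma_B$.

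\medskip\noindent\emph{(ii).} The linear map from $\{y\}$-scores $g$ to the vectors $(\bar g(\theta))_{\theta:\,y\in D(\theta)}$ is onto. Otherwise a nonzero vector orthogonal to its range would give a linear dependence among the measures. So $\Gamma_{\{y\}}$ contains every function that vanishes outside $\{\theta:y\in D(\theta)\}$. The function $b_B$ is a sum of such functions over $y\in B$. \qed

\subsection{Proof of Corollary~\ref{cor:sparse}}

Let $D_1,\dots,D_N$ be the sets with positive probability.

If $y_l$ belongs to $D_l$ only, then $\pi_{\{y_l\}}$ is a positive multiple of $b_{\{y_l\}}$, so $\{y_l\}$ is spanned. In this case put $e_l=b_{\{y_l\}}$.

If $D_1\subsetneq\dots\subsetneq D_N$, pick $y_l\in D_l\setminus D_{l-1}$ for $l\geq2$, and let $B_l=\Y\setminus D_l$ for $1\leq l<N$. The functions $\pi_{\{y_j\}}$, $j>l$, lie in $\Gamma_{B_l}$. They form a triangular system with positive diagonal on the types $D_{l+1},\dots,D_N$. So $B_l$ is spanned. In this case put $e_l=b_{B_{l-1}}-b_{B_l}$, with the conventions $b_{B_0}=1$ and $b_{B_N}=0$.

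In both cases $e_l$ is an indicator function in every model, and it equals $\one\{\rD=D_l\}$ in the true one. By Theorem~\ref{thm:main}(i) and (ii), every equivalent model satisfies
\[
\int e_l(\theta)\,F_\theta(E)^j\,\mu(d\theta)=m(D_l)\,F_{D_l}(E)^j,\qquad j=0,1,2,
\]
for every Borel set $E\subseteq Z$, where $m$ is the true distribution. So on $\{e_l=1\}$ the variable $F_\theta(E)$ has mean $F_{D_l}(E)$ and variance zero. Using a countable generating algebra of sets $E$, we get $F_\theta=F_{D_l}$ almost surely on $\{e_l=1\}$. By Assumption~\ref{ass:supp}, $D(\theta)=D_l$ there. These events are thus almost surely disjoint, and their probabilities $m(D_l)$ sum to one. \qed

\subsection{Proof of Proposition~\ref{prop:nec}}

Sufficiency is Theorem~\ref{thm:main}. The set $\Y$ is always spanned, so by symmetry it remains to prove the last claim for $y=1$.

Represent a type by $p=(f(1\mid x,\theta))_{x\in X}\in[0,1]^X$. Choice set $\{2\}$ corresponds to $p=0$, and $\{1\}$ corresponds to the vector of ones $\iota$. Given $\nu$, the data depend only on the moments of $p$ of order at most three.

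\medskip\noindent\emph{Step 1.} Let $S$ be the smallest affine subspace that contains $p$ almost surely given $\rD=\{1,2\}$. The space $\Gamma_{\{1\}}$ consists of the linear functions of $p$, so it is closed. If $\{1\}$ is not spanned, no linear function equals one on $S\cup\{\iota\}$. Hence $0$ lies in the affine hull of $S\cup\{\iota\}$.

Let $W=S$ if $0\in S$. Otherwise let $W$ be that affine hull. In the second case $S$ is a hyperplane in $W$ that contains neither $0$ nor $\iota$. Let $K=W\cap[0,1]^X$ and $K^\circ=W\cap(0,1)^X$. The set $K^\circ$ is nonempty, open in $W$ and dense in $K$. Let $\lambda$ be the distribution of $p$ restricted to $W$.

\medskip\noindent\emph{Step 2.} We claim that if $q$ is a polynomial on $W$ of degree at most three, with $q\geq0$ on $K$ and $\int q\,d\lambda\leq0$, then $q=0$.

Such a $q$ vanishes $\lambda$-almost everywhere. Each of its zeros in $K^\circ$ is a critical point. On the line through two of these zeros, $q$ has two double roots and so vanishes identically. Thus the zeros in $K^\circ$ form a convex set, whose affine hull contains $S$. A nonempty convex set has interior in its affine hull. So $q$ and its gradient vanish on that hull, and hence on $S$.

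If $W=S$, the claim follows. Otherwise $q=\ell^2\ell_1$, where $\ell$ is an affine function with zero set $S$, and $\ell_1$ is affine and nonnegative on $K$. The atoms of $\lambda$ at $0$ and $\iota$ force $\ell_1(0)=\ell_1(\iota)=0$. Then $\ell_1$ vanishes at $\iota/2\in K^\circ$, so $\ell_1=0$.

\medskip\noindent\emph{Step 3.} Consider the finite-dimensional space of linear functionals on polynomials on $W$ of degree at most three. Integration against $\lambda$ lies in the convex cone generated by the evaluations at points of $K^\circ$. If it did not, a separating hyperplane would give a nonzero $q$ that contradicts Step 2. So some finitely supported measure on $K^\circ$ has the same moments as $\lambda$ of orders zero to three. Replacing $\lambda$ by this measure gives an equivalent model with no mass at $p=0$. \qed

\subsection{Proof of Theorem~\ref{thm:two}}

Let $\Theta_1$ be the set of types in the statement and let $a=\mu(\Theta_1)$. If $a=1$ there is nothing to prove. Otherwise, draw $\theta_0$ from $\mu$ conditioned on the complement of $\Theta_1$, draw $\theta_1$ from $\mu$ conditioned on $\Theta_1$, and draw a real number $s$, all independently. Give the type $(\theta_0,\theta_1,s)$ the choice probabilities
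\[
f^*(y\mid x)=(1-s)f(y\mid x,\theta_0)+s\,f(y\mid x,\theta_1).
\]
If $s$ is Bernoulli with mean $a$, this reproduces the true model. The two-period probabilities $\E[f^*(y_1\mid x_1)f^*(y_2\mid x_2)]$ depend on the distribution of $s$ only through its mean and variance.

For $0<c<a$, let $s$ instead take the two values $a-c$ and $a+a(1-a)/c$, with probabilities that make its mean $a$. Its variance is then $a(1-a)$, as in the Bernoulli case. For $c$ close to $a$, both values lie in $(0,1+\varepsilon)$. If $0<s\leq1$, then $f^*\geq s\varepsilon>0$. If $1<s<1+\varepsilon$, then $f^*\geq s\varepsilon-(s-1)>0$. Also $\sum_yf^*(y\mid x)=1$. So $f^*$ defines an equivalent model in which every type has choice set $\Y$. \qed

\subsection{Proof of Proposition~\ref{prop:state}}

Fix $o$ with $\Prb(\ry_0=o)>0$, and let $\mu_o$ be the distribution of $\rt$ given $\ry_0=o$. By \eqref{eq:mobius}, it is enough to identify $\E[b_B(\rt)k(\rz_1,\rz_2,\rz_3)\mid\ry_0=o]$ for all nonempty $B$ and bounded measurable $k$. If $o\in B$, then $b_B=1$ almost surely under $\mu_o$. So let $o\notin B$.

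\medskip\noindent\emph{Step 1.} Call a bounded measurable function $g(z_1,z_2)$ a \emph{return score} if it vanishes unless $y_1\in B$ and $y_2=o$. For a bounded function $k$ of the first few records, write $\bar k(\theta)=\E[k\mid\rt=\theta,\ry_0=o]$. Let $\Gamma$ be the space of the functions $\bar g$ for return scores $g$, and let $\pi(\theta)=F_\theta(B\times X\mid o)$. Under $\mu_o$ we have $b_B=\one\{\pi>0\}$, and the elements of $\Gamma$ vanish on $\{\pi=0\}$.

Whenever $g(\rz_1,\rz_2)\neq0$, the process restarts from $o$. Therefore
\[
\E[g(\rz_1,\rz_2)\,k(\rz_3,\rz_4,\rz_5)\mid\ry_0=o]=\int\bar g\,\bar k\,d\mu_o
\]
for all bounded $k$ on $Z^3$. Take $k(z_1,z_2,z_3)$ equal in turn to
\[
1,\qquad g(z_1,z_2),\qquad \one\{y_1\in B\},\qquad g(z_1,z_2)\one\{y_3\in B\}.
\]
This shows that the $\mu_o$-integrals of $\bar g$, $\bar g^2$, $\bar g\pi$ and $\bar g^2\pi$ are observed. So is that of $\pi$. Hence $\int(1-\bar g)^2d\mu_o$ and $\int(1-\bar g)^2\pi\,d\mu_o$ are the same in all equivalent models.

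By Lemma~\ref{lem:proj}, if $b_B$ lies in the $L^2(\mu_o)$-closure of $\Gamma$ in the true model, then one sequence of return scores has $\bar g_j\to b_B$ in all equivalent models. The last integral identity then identifies $\int b_B\bar k\,d\mu_o$.

\medskip\noindent\emph{Step 2.} It remains to check this inclusion in the true model. Take $y\in B$, a $\{y\}$-score $g_1$ and an $\{o\}$-score $g_2$. Let $a(\theta)=\int g_1\,dF_\theta(\cdot\mid o)$, which is bounded and vanishes if $y\notin D(\theta)$. The return score $g_1(z_1)g_2(z_2)$ has expected value
\[
a(\theta)\int g_2\,dF_\theta(\cdot\mid y)
\]
if $y\in D(\theta)$, and zero otherwise. By hypothesis, the second factor can be made to converge to $\one\{o\in D(\theta)\}$ in $L^2(\mu)$ on $\{y\in D(\theta)\}$. We have $\mu_o\leq\mu/\Prb(\ry_0=o)$, and $o\in D(\theta)$ almost surely under $\mu_o$. So $a$ lies in the closure of $\Gamma$.

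Summing over $y\in B$, the closure contains $\int g\,dF_\theta(\cdot\mid o)$ for every $B$-score $g$. By the hypothesis for $F_\theta(\cdot\mid o)$, it contains $b_B$. \qed

\subsection{Proof of Proposition~\ref{prop:time}}

Say that a $B$-score $g$ and a score $g'$ are \emph{matched} if
\[
\E\big[(g(\rz_1)-g'(\rz_2))\,k(\rz_3)\big]=0
\]
for all scores $k$. This is a property of the data. In any model in the class, it says that $\int g\,dF_{1,\theta}-\int g'\,dF_{2,\theta}$ is orthogonal to $\cl\Gamma_3$. This difference also belongs to $\cl\Gamma_3$. So a pair is matched if and only if the two expected values agree almost surely.

The common values $\gamma$ of matched pairs form the space $\Gamma=\Gamma_{1,B}\cap\Gamma_2$. Let $\pi(\theta)=F_{3,\theta}(B\times X)$. For a matched pair,
\begin{align*}
\E[(1-g(\rz_1))(1-g'(\rz_2))]&=\|1-\gamma\|^2,\\
\E[(1-g(\rz_1))(1-g'(\rz_2))\one\{\ry_3\in B\}]&=\int(1-\gamma)^2\pi\,d\mu.
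\end{align*}
Let $(g_j,g_j')$ be a minimizing sequence of matched pairs for the first expression. By Lemma~\ref{lem:proj}, the second expression tends to zero along it in the true model. By the same lemma, $\gamma_j\to b_B$ in every equivalent model in the class. So $\E[b_B(\rt)k(\rz_t)]$ is the limit of $\E[g_j(\rz_1)k(\rz_t)]$ for $t=2,3$, and of $\E[k(\rz_1)g_j'(\rz_2)]$ for $t=1$. Now apply \eqref{eq:mobius}. \qed

\subsection{Proof of Proposition~\ref{prop:change}}

Primes refer to an equivalent model in the class. Let $H=\cl\Gamma_\Y$, and write $\langle\cdot,\cdot\rangle$ for the inner product in either model.

\medskip\noindent\emph{Step 1.} By reversibility, $\Lambda$ is self-adjoint and $\E[u(\rt_{t-1})\mid\rt_t]=\Lambda u(\rt_t)$. So for scores $g,h,k$ and $j=1,\dots,4$,
\[
\E[g(\rz_1)h(\rz_{1+j})]=\langle\bar g,\Lambda^j\bar h\rangle,\qquad
\E[g(\rz_1)k(\rz_2)h(\rz_3)]=\int(\Lambda\bar g)\,\bar k\,(\Lambda\bar h)\,d\mu.
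\]
The same identities hold with primes. Taking $j=2$ and $h=g$ gives $\|\Lambda'\bar g'\|=\|\Lambda\bar g\|\leq\|\bar g\|$. Since $\Lambda'$ has a bounded inverse, the map $\bar g\mapsto\bar g'$ is well defined and extends to a bounded linear map $J:H\to L^2(\mu')$, with $J1=1$. By continuity, for $u,w\in H$ and $j=1,\dots,4$,
\begin{equation}\label{eq:J}
\langle u,\Lambda^jw\rangle=\langle Ju,\Lambda'^{\,j}Jw\rangle,\qquad
\int(\Lambda w)^2\,\bar k\,d\mu=\int(\Lambda'Jw)^2\,\bar k'\,d\mu'.
\end{equation}

\medskip\noindent\emph{Step 2.} Let $u=1-b_B$ and $w=\Lambda^{-1}u$. Both lie in $H$. We have
\[
0=\|\Lambda(\Lambda w-u)\|^2=\langle w,\Lambda^4w\rangle-2\langle w,\Lambda^3u\rangle+\langle u,\Lambda^2u\rangle.
\]
By \eqref{eq:J}, $\|\Lambda'(\Lambda'Jw-Ju)\|=0$, so $\Lambda'Jw=Ju$. The second identity in \eqref{eq:J} now reads
\begin{equation}\label{eq:J2}
\int(1-b_B)\,\bar k\,d\mu=\int(1-Jb_B)^2\,\bar k'\,d\mu'.
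\end{equation}
For $k=\one_B$ the left side is zero. So $Jb_B=1$ almost surely on $\{\pi_B'>0\}$. Since $b_B\in\cl\Gamma_B$, we also have $Jb_B\in\cl\Gamma_B'$, so $Jb_B=0$ almost surely on $\{\pi_B'=0\}$. Thus $Jb_B=b_B'$. By \eqref{eq:J2} and \eqref{eq:mobius}, the distribution of $(\rD_t,\rz_t)$ is the same in both models.

\medskip\noindent\emph{Step 3.} The identity
\[
\E\prod_{t=1}^5u_t(\rt_t)=\E\prod_{t=1}^5(Ju_t)(\rt_t')
\]
holds for $u_t\in\Gamma_\Y$, because both sides are the same moment of the records. Pass to the limit $u_t\to b_{B_t}$ for one $t$ at a time. At each stage the other factors are bounded in both models, so the identity is preserved. With \eqref{eq:mobius}, this identifies the distribution of $(\rD_1,\dots,\rD_5)$.

Finally, suppose that the distribution of $\rD_{t+1}$ given $\rt_t$ depends only on $\rD_t$. Then $\Lambda$ maps the finite-dimensional space of functions of $D(\theta)$ into itself. It is injective, so it maps this space onto itself. By \eqref{eq:mobius} and Assumption~\ref{ass:span}, the space is contained in $H$. Hence $\Lambda^{-1}b_B\in H$. \qed

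\subsection{Proof of Theorem~\ref{thm:inference}}

\noindent\emph{Step 1.} Let $\xi(z)\in\G$ be the element with $g(z)=\langle g,\xi(z)\rangle_\G$, so that $|\xi(z)|_\G\leq1$. The tensors $\xi(\rz_1^{(i)})\otimes\xi(\rz_2^{(i)})\otimes\xi(\rz_3^{(i)})$ are i.i.d.\ elements of the unit ball of a Hilbert space. Let $\Delta$ be the distance between their average and their mean. Then $\E\Delta\leq(\E\Delta^2)^{1/2}\leq n^{-1/2}$.

Changing the records of one DM changes $\Delta$ by at most $2/n$. The bounded differences inequality (McDiarmid, 1989) therefore gives $\Prb(\Delta>\E\Delta+s)\leq e^{-ns^2/2}$ for $s>0$. Hence $\Delta\leq\rho_n$ with probability at least $1-\alpha$. On this event, for all $g,h\in\G$,
\begin{equation}\label{eq:conc}
\Big|\hat M(g,h)-\int(1-\bar g)^2\,\bar h\,d\mu\Big|\leq\rho_n|h|_\G\,|1-g|_\G^2.
\end{equation}

\medskip\noindent\emph{Step 2.} Let $g\in\G_B$. On $\{b_B=0\}$ we have $\bar g=\pi_B=0$, and $\tau_B(k)=\int_{\{b_B=0\}}\bar k\,d\mu$. Therefore
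\begin{align*}
\int(1-\bar g)^2\,\bar k\,d\mu-\tau_B(k)&=\int(b_B-\bar g)^2\,\bar k\,d\mu,\\
\tau_B(k)-\int(1-\bar g)^2\,\bar k_B\,d\mu&=\int_{\{b_B=1\}}(b_B-\bar g)^2\big(\pi_B/\varepsilon-\bar k\big)\,d\mu.
\end{align*}
The first right side lies in $[0,\|\bar g-b_B\|^2]$. Under Assumption~\ref{ass:floor}, $\pi_B/\varepsilon\geq1\geq\bar k$ on $\{b_B=1\}$. So the second lies in $[0,\|\bar g-b_B\|^2/\varepsilon]$.

\medskip\noindent\emph{Step 3.} By \eqref{eq:conc} and Step 2, at every $g\in\G_B$ the objective defining $\hat U_B(k)$ lies between $\tau_B(k)$ and
\[
\tau_B(k)+\|\bar g-b_B\|^2+2\rho_n|k|_\G\,|1-g|_\G^2.
\]
Under Assumption~\ref{ass:floor}, the objective defining $\hat L_B(k)$ lies between
\[
\tau_B(k)-\|\bar g-b_B\|^2/\varepsilon-2\rho_n|k_B|_\G\,|1-g|_\G^2
\]
and $\tau_B(k)$. Optimizing over $g$ gives (i) and (ii). On the same event, the first objective is a quadratic function that is bounded below, and so is convex. The second is a quadratic function that is bounded above, and so is concave. \qed

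\end{document}
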